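# Counting an Arbitrary Number of Electron Spins and Resolving Their Couplings Using a Single NV Center in Diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

Electron spins near a nitrogen-vacancy (NV) center are a resource for quantum sensing and simulation once their number and couplings are known. These quantities are usually obtained by fitting a signal that fades as spins are added. In this study, we show theoretically that both can be determined for any number of unpolarized spins, using only collective pulses and the NV readout. We first construct a double electron-electron resonance (DEER) sequence that converts each coupling into a freely chosen phase. One choice makes the NV signal change sign at every resolved coupling, with nearly full contrast. We then give a procedure that returns the number $N$ of resolved spins and all their couplings, to accuracy $\epsilon$ in a band $\Lambda$, from $O(N\log(\Lambda/\epsilon))$ readouts. This is optimal up to a constant factor for sparse spectra, whereas conventional DEER can require of order $N^2$ readouts for the count alone. Overlapping couplings and dipolar interactions among the spins are also treated.

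**Keywords:** EPR, Quantum Sensing, NV Center, Spin Counting

## I. Introduction

The NV center is a point defect in diamond whose spin can be prepared and read out optically at room temperature [1]. Its long coherence time makes it a sensitive magnetometer [2]. In NV-detected electron paramagnetic resonance (NV-EPR), it detects individual dark electron spins, which can then serve as reporters or register qubits [3,4].

Using such a cluster requires knowing how many spins it contains and how strongly each couples to the NV center. Ren and Takahashi [5] compared fits of DEER-Rabi data with one, two and three spins. They reported two spins and estimated that their analysis extends to five. Zhang *et al.* [6] used the shape of the same signal to separate one spin from an ensemble. Spins have also been counted from the DEER modulation depth [7], from the depth of coherence dips [8] and, for NV ensembles, from projection noise [9]. Nuclear clusters of 20–29 spins have been mapped by multidimensional spectroscopy [10] and by weak measurements [11]. The latter work selects the spin number with an information criterion and notes that the solution is not guaranteed to be the true one. Among rigorous methods, single-probe dimension estimation [12] is limited by noise to a few spins, and the Heisenberg-limited learning of Ref. [13] addresses every qubit individually. Quantum probe tomography [14] needs only one probe, but treats a constant number of parameters at a cost polynomial in $1/\epsilon$. To our knowledge, no earlier method counts an arbitrary number of unpolarized spins through one probe and finds all their couplings with a provably optimal number of readouts.

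In this work, we give such a method and prove lower bounds that match it. It builds on several known ideas. The pulse synthesis is that of the Shinnar–Le Roux algorithm [15] and quantum signal processing [16,17]. The sign of a spinor under a $2\pi$ rotation was observed by magnetic resonance long ago [18], and a qubit has been proposed as a parity counter for passing charges [19]. Random pooling comes from group testing [20], and the decoupling cycle follows Ref. [21]. Our contribution is the counting method, its guarantee and the lower bounds. No experiment or simulation is reported.

## II. Proposed Experimental Setup

We consider the two-channel arrangement of Ref. [5]. MW1 drives the NV transition $|0\rangle\leftrightarrow|{+1}\rangle$, and MW2 rotates all target spins ($S=1/2$) together. In the rotating frame, with $\hbar=1$ and $Z=|{+1}\rangle\langle{+1}|-|0\rangle\langle0|$, the secular Hamiltonian is

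$$H=\frac Z4\sum_j a_j\sigma_j^z+\frac12\sum_j\delta_j\sigma_j^z+\frac{\delta_0}{2}Z+H_{dd}.\tag{1}$$

Here $a_j\approx2\pi\times52\ \mathrm{MHz\,nm^3}\,(1-3\cos^2\theta_j)/r_j^3$ is the coupling of spin $j$ to the NV center, and the $\delta$'s are unknown static offsets. $H_{dd}$ is the dipolar interaction among the target spins. We label the spins so that $|a_1|\ge|a_2|\ge\cdots$. We assume only two crude bounds: $|a_j|\le\Lambda$, and at most $N_0\ge2$ spins in total, including the weakly coupled background. Pulses are taken as instantaneous and $H_{dd}$ is omitted until the end of Sec. III.

The sequence contains an even number $d$ of echo blocks of length $\tau$, so the sensing time is $T=d\tau$. Each block has simultaneous MW1 and MW2 $\pi$ pulses at its midpoint and at its end, which cancel all offsets exactly. Before, between and after the blocks, MW2 applies rotations by angles $\alpha_0,\dots,\alpha_d$. For $Z=\pm1$, spin $j$ evolves with $W(\pm a_j)$, where

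$$W(a)=X(\alpha_d)\,D\,X(\alpha_{d-1})\cdots D\,X(\alpha_0),\qquad X(\alpha)=e^{-i\alpha\sigma^x/2},\quad D=e^{-ia\tau\sigma^z/4}.\tag{2}$$

The NV spin starts in $(|0\rangle+|{+1}\rangle)/\sqrt2$. One repetition ends with an outcome $\pm1$ of mean $CL$. The calibrated contrast $C$ includes readout noise and intrinsic NV decoherence. For target spins in the state $\rho$,

$$L=\mathrm{Re}\,\mathrm{Tr}\Big[\rho\bigotimes_jW(-a_j)^\dagger W(a_j)\Big].\tag{3}$$

Unless stated otherwise, the target spins are unpolarized at the start of each repetition. Then

$$L=\prod_jf(a_j),\qquad f(a)=\tfrac12\mathrm{Tr}\,[W(-a)^\dagger W(a)].\tag{4}$$

Since $f$ is even, our goal is to find the magnitudes $|a_j|$.

## III. Results and Discussion

We begin with conventional DEER. For an echo with one pump pulse of flip probability $p$ and dipolar evolution time $t$, the signal is

$$L=\prod_j\big[1-p+p\cos(a_jt/2)\big].\tag{5}$$

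An echo train with $\pi$ pump pulses has the same form with $p=1$. Every spin reduces the signal, so the contribution of any one spin is masked by the others. When the pump pulse length is swept, $L$ is a trigonometric polynomial in the flip angle, for one pulse or several. In the short-pulse limit, its frequencies are therefore multiples of the MW2 Rabi frequency, and the couplings set only the amplitudes (see also Ref. [6]). For this reason we do not adopt the model of Ref. [5], which identifies these frequencies with the couplings.

Next, we remove the masking by choosing the angles $\alpha_k$ individually. Let $\phi(a)$ be any piecewise constant odd function. Choose an edge width $w$ and a block length $\tau\le2\pi/(\Lambda+w)$, and define

$$q=\frac{\xi}{I_0(\xi)-1},\qquad\xi=\frac{wT}{4},\tag{6}$$

where $I_0$ is the modified Bessel function. Section S1 constructs angles for which

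$$\big\|W(a)-e^{-i\phi(a)\sigma^z/2}\big\|\le2\sqrt q,\qquad|f(a)-\cos\phi(a)|\le8q\tag{7}$$

at every $|a|\le\Lambda$ such that $\phi$ is constant on $(a-w,a+w)$. If $|\phi|\le\phi_0\le\pi/2$ everywhere, then even on the edges

$$\cos\phi_0\le f(a)\le1.\tag{8}$$

The usual dipolar phase $aT/2$ is thus replaced by the programmed phase $\phi(a)$, with an error that falls exponentially in $wT$.

A direct application is a parity measurement. Let $n(\nu)$ be the number of spins with $|a_j|>\nu$. Take $\phi=\pi\,\mathrm{sgn}(a)$ for $|a|>\nu$ and $\phi=0$ otherwise, with $\nu\ge w$. By Eq. (7), $W(-a)^\dagger W(a)$ is within $4\sqrt q$ of $-1$ for a spin above the threshold, and of $+1$ for a spin below it. If no coupling lies within $w$ of $\nu$, replacing the factors of Eq. (3) one at a time gives

$$\big|L-(-1)^{n(\nu)}\big|\le4N_0\sqrt q\tag{9}$$

for every state $\rho$, including polarized and entangled states. For unpolarized spins the bound improves to $8N_0q$. As $\nu$ is swept, the signal is a square wave that reverses once at each resolved coupling. Keeping its contrast fixed requires $T$ to grow only as $\log N_0$.

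Next, we present the main result, which needs neither a full sweep nor resolved couplings. Fix an accuracy $\epsilon$ and a cutoff $a_c\ge\epsilon$, below which spins count as background. Write $\Lambda=a_c+M\epsilon$ with $M$ an integer, and let $N=n(a_c-\epsilon)$. Let $K\ge1$ be the length of the longest chain of these $N$ couplings whose successive gaps are below $4\epsilon$. We call the spectrum resolved if $K=1$. Neither $N$ nor $K$ is known in advance.

**With probability at least $1-\eta$, the procedure below returns a count $\hat N$ and estimates $\hat a_1,\dots,\hat a_{\hat N}$ such that**

$$n(a_c)\le\hat N\le N,\qquad\big|\hat a_j-|a_j|\big|\le\epsilon\quad(j\le\hat N),\tag{10}$$

**using a sensing time $T$ and a number of repetitions $R$ with**

$$T=O\!\left(\frac{\log N_0}{\epsilon}\right),\qquad R=O\!\left(\frac{\max(N,1)\,K^2}{C^2}\,\log\frac{2M}{\eta}\right).\tag{11}$$

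The count is exact unless a coupling lies in the borderline interval $(a_c-\epsilon,a_c]$. For a given cluster, the total time $RT$ scales as $1/\epsilon$ up to a logarithm, which is Heisenberg scaling.

The procedure divides the band into $M$ cells of width $\epsilon$ and has three steps.

1. A weak phase on all cells gives a rough bound on the number of spins.
2. The phase $\pi/2$ is applied to random sets of cells. The signal is near 0 if the set contains a spin, and near 1 if no spin is in or next to it. This locates all occupied cells together.
3. A weak phase on each occupied region gives the number of spins in it as an integer.

No nonlinear fit or model comparison is involved. The details and the proof are in Sec. S2.

Next, we ask whether another protocol could do better. We allow any adaptive choice of NV pulses and collective MW2 pulses, with one binary readout per repetition and success probability at least $2/3$. Section S3 proves the following bounds.

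- **Resolved spins.** Achieving Eq. (10) for all resolved $N$-spin clusters requires
$$R\ge N\log_2\big(\lfloor M/4\rfloor/N\big)-1.\tag{12}$$
For fixed $C$ and $\eta$, large $M$ and $N\le\sqrt M$, Eq. (11) is therefore optimal up to a constant factor.

- **Overlapping spins.** Distinguishing $K$ from $K-2$ equally coupled spins requires
$$R\ge K(K-1)/27.\tag{13}$$
Our procedure needs $O(K^2\log M)$ repetitions for such a cluster. We do not prove that the product $NK^2$ is necessary in general.

- **Sensing time.** For any multiple $k$ of 4 with $2k<M$, achieving Eq. (10) for all $k$-spin clusters requires
$$T\ge\frac{2\,(3R)^{-1/k}}{e\,k\,\epsilon}.\tag{14}$$
When clusters of $k\approx\ln 3R$ spins are allowed, this shows that $T$ in Eq. (11) is optimal up to logarithms.

- **Conventional DEER.** For every even $N$, there are resolved clusters of $N$ and $N+1$ spins that signals of the form (5) cannot distinguish unless
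$$R\ge N^2/288,\tag{15}$$
whatever flip angles and times are used. The parity sequence distinguishes these clusters with a number of repetitions independent of $N$. Our full procedure finds the count and every coupling with $O(N\log N)$.

Finally, we discuss imperfections. The proof of Eq. (10) tolerates a total systematic error in $L$ of $1/(100K)$. The interaction

$$H_{dd}=\sum_{j<k}\frac{b_{jk}}4\,(3\sigma_j^z\sigma_k^z-\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k)$$

is generally as strong as the couplings to the NV center, so it must be removed. Let $E=\max_j(|a_j|/4+|\delta_j|/2+\sum_k|b_{jk}|)$. Section S4 replaces each echo block by decoupling cycles of length $t_c$. This lengthens the sequence by a factor $\sqrt3$ and changes $L$ by at most

$$2.1\,N_0E^3t_c^2\,T.\tag{16}$$

Equations (10) and (11) therefore hold for any dipolar network if the cycles are fast enough. Pulses of total duration $t_p$ add an error of at most $(2N_0E+|\delta_0|)t_p$, by Duhamel's formula. Random spin or phase flips at a rate $\Gamma$ per target spin add at most $2N_0\Gamma$ times the sequence length, which bounds twice the probability of any flip.

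These requirements are demanding. For example, $\xi=14$ gives $q\approx1.1\times10^{-4}$, so the ideal parity signal of 100 unpolarized spins is within 0.09 of $\pm1$. The edge width is then $w/2\pi\approx0.23$ MHz for $T=38\ \mu$s, the coherence time in Ref. [5], and about 9 kHz for $T=1$ ms. Spins 10 nm away couple by at most about 0.1 MHz. Resolving them would need longer coherence and shorter pulses than those of Ref. [5], as well as long-lived target spins.

## IV. Summary

In summary, we showed that one NV center and collective pulses suffice to count any number of electron spins and determine each coupling magnitude with a stated confidence. The number of readouts is linear in the number of resolved spins and optimal for sparse spectra. Conventional DEER provably needs a quadratic number on some clusters. The result holds within the model of Sec. II and has not been tested experimentally.

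The same sequence gives a phase gate between the NV center and any single resolved spin, while leaving the others nearly unchanged. It may therefore be useful for operating a cluster as a set of quantum reporters. Sequences that compensate finite pulse lengths are a natural next step.

## V. Supplementary Material

The supplementary information below contains the pulse construction, the counting procedure, the lower bounds and the decoupling estimate.

## Data Availability

No data were generated in this study.

---

# Supplementary Information

## S1. Construction of the pulse sequence

We begin by smoothing the target phase. With $s=T/8$, consider the square of the Kaiser kernel [22],

$$\kappa(x)=\frac{\sin^2\big(s\sqrt{x^2-w^2}\big)}{x^2-w^2}.$$

It is even, nonnegative, integrable and entire of exponential type $T/4$. By the Paley–Wiener theorem [23], its Fourier transform vanishes outside $[-T/4,T/4]$. The substitutions $u=\sqrt{x^2-w^2}$ and $x=w\sin\psi$ give, respectively,

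$$\int_{|x|>w}\kappa\,dx\le2\int_0^\infty\frac{\sin^2su}{u^2}\,du=\pi s,$$

$$\int_{|x|<w}\kappa\,dx=\int_{-\pi/2}^{\pi/2}\frac{\sinh^2(sw\cos\psi)}{w\cos\psi}\,d\psi\ge\frac{\pi}{2w}\,[I_0(\xi)-1].$$

Here $\xi=2sw$. After normalizing $\kappa$ to unit area, its weight outside $[-w,w]$ is therefore at most $q$.

Restrict $\phi$ to $|a|<2\pi/\tau$, extend it periodically, and set

$$g(a)=\int\kappa(x)\,e^{-i\phi(a-x)/2}\,dx.\tag{S1}$$

Then $|g|\le1$ and $g(-a)=g(a)^*$. Put $z=e^{-ia\tau/4}$. Since $g$ is periodic and band limited, it is a real linear combination of $z^{-d},z^{-d+2},\dots,z^d$.

The function $1-|g|^2$ is a nonnegative trigonometric polynomial of degree at most $d$ in $z^2$, with real coefficients. By the Fejér–Riesz theorem, it equals $|P(z^2)|^2$ for a real polynomial $P$ of degree at most $d$. With $h=z^{-d}P(z^2)$, the matrix

$$W=\begin{pmatrix}g(z)&ih(1/z)\\ ih(z)&g(1/z)\end{pmatrix}\tag{S2}$$

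belongs to SU(2).

Next, we factor $W$ into the form (2), following Refs. [15–17]. The coefficient of $z^{2d}$ in $g(z)g(1/z)+h(z)h(1/z)=1$ shows that the real vectors $(g_d,h_d)$ and $(g_{-d},h_{-d})$ are orthogonal. Left multiplication by $X(\alpha)^{-1}$ preserves the form (S2) and rotates the pair $(g,h)$ by $\alpha/2$. We can thus choose $\alpha=\alpha_d$ so that $h_d=g_{-d}=0$ after the rotation.

Left multiplication by $D^{-1}=\mathrm{diag}(1/z,z)$ then sends $(g,h)$ to $(g/z,zh)$, which has degree at most $d-1$. After $d$ such steps a constant matrix $X(\alpha_0)$ remains. This determines all the angles.

Finally, we bound the errors. Direct multiplication gives $f=\mathrm{Re}(g^2+h^2)$. If $\phi$ is constant on $(a-w,a+w)$, Eq. (S1) gives $|g-e^{-i\phi/2}|\le2q$, and hence $|h|^2=1-|g|^2\le4q$. Therefore

$$\|W-e^{-i\phi\sigma^z/2}\|^2=|g-e^{-i\phi/2}|^2+|h|^2=2-2\,\mathrm{Re}(g\,e^{i\phi/2})\le4q,$$

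$$|f-\cos\phi|\le|g^2-e^{-i\phi}|+|h|^2\le8q.$$

This proves Eq. (7). If $|\phi|\le\phi_0\le\pi/2$, then $\mathrm{Re}\,g\ge\cos(\phi_0/2)$. It follows that $f\ge\mathrm{Re}(g^2)-|h|^2=2(\mathrm{Re}\,g)^2-1\ge\cos\phi_0$, which proves Eq. (8).

## S2. Counting procedure

Let $\nu_i=a_c+i\epsilon$. Cell $i$ is the interval $(\nu_{i-1},\nu_i]$, and it is *occupied* if it contains some $|a_j|$. Cells $1,\dots,M$ cover the band, and cell 0 is the borderline interval.

Set $w=\epsilon/2$. For a set $F$ of cells in the band, take $\phi=\phi_0\,\mathrm{sgn}(a)$ when $|a|$ is within $w$ of $F$, and $\phi=0$ otherwise, with $\phi_0\le\pi/2$. Let $n_-$ be the number of spins in $F$. Let $n_+$ also include the spins in cells adjacent to $F$.

In Eq. (4), replace $f$ by $\cos\phi_0$ for spins in $F$, and by 1 for spins not counted in $n_+$. By Eqs. (7) and (8), the resulting product $L_0$ satisfies

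$$(\cos\phi_0)^{n_+}\le L_0\le(\cos\phi_0)^{n_-},\qquad|L-L_0|\le8N_0q,\tag{S3}$$

with $0^0=1$. We choose $\xi=O(\log N_0)$ so that $8N_0q\le1/(200N_0)$. This gives $T=8\xi/\epsilon$, as in Eq. (11).

From here on we use only the first part of Eq. (S3) and $|L-L_0|\le1/(100K)$, which leaves room for other errors. By Hoeffding's inequality, $O(C^{-2}\Delta^{-2}\log(1/\beta))$ repetitions estimate $L$ within $\Delta$ with failure probability $\beta$. Put $\beta=\eta/(8M)$ and $\ell=C^{-2}\ln(1/\beta)$.

### S2.1 Counting within a set of cells

For a *rough count*, try $m=1,2,4,\dots$ with $\cos\phi_0=e^{-1/m}$. By Eq. (S3), $L_0=e^{-x/m}$ for some $x\in[n_-,n_+]$. Estimate $L_0$ within 0.1, with failure probability $\beta/m$, and stop when the estimate is at least $1/4$.

Since $e^{-1}-0.1>1/4$, this happens at the latest when $m\ge n_+$. At the stop $L_0\ge0.15$, so $x<2m$. Thus

$$n_-<2m,\qquad m\le2\max(n_+,1),\tag{S4}$$

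at a cost of $O(m\ell)$ repetitions.

For a *fine count*, which we use only when $n_+\le K$, keep the final $m$ and estimate $L$ within $1/(50m)$. Since $m\le2K$, the estimate $\hat L$ is within $1/(25m)$ of $L_0$, and $\hat L\ge0.11$. Hence $|-m\ln\hat L-x|\le0.04/0.11<1/2$. Rounding $-m\ln\hat L$ gives an integer between $n_-$ and $n_+$. The cost is $O(m^2\ell)$, and the two counts together fail with probability at most $3\beta$.

### S2.2 Locating the occupied cells

First, make a rough count of the whole band, and call the result $m$. A cell in the band is *active* if it is occupied or adjacent to an occupied cell. There are at most $3N$ active cells. By Eq. (S4), there are also at most $6m+1\le7m$, where the extra cell accounts for cell 0.

Next, perform $O(m\ell)$ repetitions with $\phi_0=\pi/2$. In each one, draw a new set $F$ by including every cell independently with probability $1/(14m)$. By the Chernoff bound, a given cell is included $\Omega(\ell)$ times except with probability $\beta$.

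Consider the repetitions that include cell $i$. If it is occupied, then $L_0=0$. If it is inactive, then with probability at least $1/2$ no active cell is included, in which case $L_0=1$. Since $L_0\ge0$ always, the mean of $L$ is at most 0.01 in the first case and at least 0.49 in the second.

*Flag* cell $i$ if its average outcome, divided by $C$, is below $1/4$. By Hoeffding's inequality, all occupied cells in the band are flagged and no inactive cell is, except with total probability $2M\beta$.

### S2.3 Determining the number and the couplings

Split the flagged cells into maximal runs of consecutive cells. For a run $u,\dots,v$, cell $v+1$ is empty, and so is cell $u-1$ unless $u=1$.

Successive occupied cells of a run, including cell 0 when $u=1$, differ in index by at most 3. Otherwise an inactive cell would lie between them. Successive couplings therefore differ by less than $4\epsilon$, and these cells hold at most $K$ spins.

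For each cell $i$ in the run, make a fine count of $F=\{i,\dots,v\}$. For $i=u>1$ we have $n_-=n_+$, so the total of that run is exact.

Let $s_i$ be the number of spins in cells $i$ and above. For a flagged cell, define $\hat s_i$ as its fine count plus the totals of all higher runs. For an unflagged cell, use those totals alone. In both cases,

$$s_i\le\hat s_i\le s_{i-1}\qquad(1\le i\le M).\tag{S5}$$

Set $\hat N=\hat s_1$, which lies between $s_1=n(a_c)$ and $s_0=N$. For $j\le\hat N$, let $i$ be the largest index with $\hat s_i\ge j$. Equation (S5), with $s_{M+1}=0$, gives $s_{i-1}\ge j>s_{i+1}$. So $|a_j|$ lies in cell $i-1$ or cell $i$, and $\hat a_j=\nu_{i-1}$ satisfies Eq. (10).

The total failure probability is at most $3(M+1)\beta+2M\beta\le\eta$. Section S2.2 costs $O(\max(N,1)\,\ell)$ repetitions, and there are at most $3N$ fine counts costing $O(K^2\ell)$ each. This proves Eq. (11). For $K$ equal couplings at most three cells are flagged, so the cost is $O(K^2\ell)$.

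## S3. Lower bounds

It suffices to consider $C=1$, zero offsets and $H_{dd}=0$. Distinguishing two clusters with success probability $2/3$ requires a total variation distance of at least $1/3$ between their outcome records.

Suppose the $\chi^2$ divergence of one repetition is at most $\chi_0^2$ for every setting. The relative entropy of the record is then at most $R\chi_0^2$, even for adaptive settings. Pinsker's inequality gives

$$R\ge2/(9\chi_0^2).\tag{S6}$$

### S3.1 Resolved spins

Place $N$ spins at distinct points among $\nu_4,\nu_8,\dots$. This gives $G=\binom{\lfloor M/4\rfloor}{N}\ge(\lfloor M/4\rfloor/N)^N$ resolved clusters, and no output satisfies Eq. (10) for two of them. For each choice of the protocol's random numbers, $R$ readouts allow at most $2^R$ outputs. Hence $2^R\ge2G/3$, which gives Eq. (12).

### S3.2 Overlapping spins

For $K$ equal couplings, the dynamics involve only the total spin. An unpolarized cluster is then a mixture of unpolarized spins $J$ with weights

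$$p_K(J)=\frac{(2J+1)^2\,K!}{2^K\,(K/2+J+1)!\,(K/2-J)!}.$$

The outcome depends on $K$ only through $J$. It is therefore enough to bound the divergence between these weights, whose ratio is

$$\frac{p_{K-2}(J)}{p_K(J)}=\frac{(K+1)^2-(2J+1)^2}{K(K-1)}.$$

The operator identity $(2J+1)^2=1+3K+2\sum_{j<k}\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k$ shows that $(2J+1)^2$ has variance $6K(K-1)$ under $p_K$. The $\chi^2$ divergence is the variance of the ratio, namely $6/[K(K-1)]$. Equation (S6) then gives Eq. (13).

### S3.3 Sensing time

We use the standard method of matching moments. With $a_*$ at the center of the band and $j=1,\dots,k$, compare

$$a_j=a_*+\Delta\cos\frac{2\pi j}{k},\qquad a_j'=a_*+\Delta\cos\frac{(2j-1)\pi}{k}.$$

At $\Delta=k\epsilon$, the first cluster contains $a_*$. The second stays at a distance of at least $k\epsilon\sin(\pi/k)>2\epsilon$ from it, so no output is valid for both.

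The two sets of cosines have equal power sums of every degree below $k$. Any outcome probability is an entire symmetric function of the couplings. Its Taylor terms of degree below $k$ are polynomials in those power sums. The difference $Q(\Delta)$ between the two probabilities therefore vanishes to order $k$ at $\Delta=0$.

On the real axis $|Q|\le1$. Since $\|\partial H/\partial\Delta\|\le k/4$, the function $Q$ has exponential type at most $kT/2$. Bernstein's inequality [23] gives $|Q^{(k)}|\le(kT/2)^k$, and Taylor's theorem gives

$$|Q(k\epsilon)|\le\frac{(k^2\epsilon T/2)^k}{k!}\le\left(\frac{ek\epsilon T}{2}\right)^k.$$

The total variation distance after $R$ repetitions is at most $R$ times this bound. Requiring it to reach $1/3$ proves Eq. (14).

### S3.4 Conventional DEER

Let $\gamma=4\epsilon$ and $a_j=(2N+1-j)\gamma$ for $j=1,\dots,N$. The second cluster has one more spin, with coupling $N\gamma$. Both fit in a band with $M=4N+1$. Put $x_j=a_jt/2$ and $y=2p\sin^2(N\gamma t/4)$. By Eq. (5), the two signals are $L$ and $(1-y)L$.

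For $j\le N/2$ we have $x_j-x_{j+N/2}=N\gamma t/4$, so $y\le4p(\sin^2x_j+\sin^2x_{j+N/2})$. Summing over these pairs gives $p\sum_j\sin^2x_j\ge Ny/8$. Also,

$$|1-p+p\cos x|\le1-\tfrac p2\sin^2x\le e^{-(p/2)\sin^2x}.$$

Hence $L^2\le e^{-Ny/8}$. If $y=0$ the signals coincide. Otherwise,

$$\chi^2=\frac{y^2L^2}{1-L^2}\le\frac{y^2}{e^{Ny/8}-1}\le\frac{64}{N^2},$$

where we used $e^u-1\ge u^2$ for $u\ge0$. Equation (S6) gives Eq. (15). In contrast, the parity sequence with $\nu=(N-\tfrac12)\gamma$ and $w=\epsilon$ gives opposite signs for the two clusters.

## S4. Decoupling of the target spins

Collective pulses generate six frames, in which $\sigma_j^z\to\pm\sigma_j^u$ for $u=x,y,z$. The NV spin is inverted whenever the sign is negative. Call the transformed Hamiltonians $H_1,\dots,H_6$. In their average, the offsets cancel by sign and $H_{dd}$ cancels over the three axes, leaving

$$\bar H=\frac1{\sqrt3}\,\frac Z4\sum_ja_j\,\mathbf n\cdot\boldsymbol\sigma_j,\qquad\mathbf n=\frac{(1,1,1)}{\sqrt3}.$$

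Evolution under $\bar H$ for a time $\sqrt3\tau$, enclosed by collective rotations between $\mathbf n$ and $z$, equals one ideal block.

One cycle visits the frames in the order $1,\dots,6,6,\dots,1$, each for a time $t_c/12$. We take $\sqrt3\tau/t_c$ to be an integer. Put $A_\mu=H_\mu/6$ and $B_\mu=\sum_{\mu'>\mu}A_{\mu'}$. The bound on the second-order product formula in Ref. [24] states that the cycle propagator differs in norm from $e^{-i\bar Ht_c}$ by at most

$$\frac{t_c^3}{12}\sum_\mu\big\|[B_\mu,[B_\mu,A_\mu]]\big\|+\frac{t_c^3}{24}\sum_\mu\big\|[A_\mu,[A_\mu,B_\mu]]\big\|.\tag{S7}$$

All these operators commute with $Z$, so we can fix $Z=\pm1$ and drop the $\delta_0$ term. Each operator is then a sum of one- and two-spin terms. Define its *strength* as the largest total norm of the terms acting on one spin. The strengths of $A_\mu$ and $B_\mu$ are at most $E/6$ and $(6-\mu)E/6$.

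Consider a double commutator of operators with strengths $E_1$, $E_2$ and $E_3$. The terms of the innermost operator have total norm at most $N_0E_3$. Each acts on at most two spins, so the first commutator multiplies this total by at most $4E_2$. The resulting terms act on at most three spins, so the second multiplies it by at most $6E_1$. The norm is thus at most $24N_0E_1E_2E_3$, and Eq. (S7) is bounded by

$$\frac{N_0E^3t_c^3}{216}\sum_{k=0}^5(2k^2+k)=\frac{125}{216}\,N_0E^3t_c^3.$$

There are $\sqrt3T/t_c$ cycles, and $L$ changes by at most twice the error of the full propagator. Since $250\sqrt3/216<2.1$, Eq. (16) follows.
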